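\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\haf}{haf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Eulerian Polynomials for Almost All Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Eulerian polynomial $A_D(t)$ of a digraph $D$ counts orderings of its vertices by backward arcs. If $D$ is an orientation of a graph $G$, then $\nu(G)=|A_D(-1)|$ depends only on $G$. Kalai asked about these numbers in 2002, and they have been understood only for special families. We determine their behavior for almost all graphs: for a random $n$-vertex graph with an even number of edges, $\nu(G)/\sqrt{n!}$ converges in law to the product of a half-normal and an independent log-normal variable. More generally, the Eulerian polynomial of a random digraph converges near $-1$ to a Gaussian entire function. We also show that no Eulerian polynomial has a rational root other than $0$ and $-1$, which answers a question of Celano, Sieger and Spiro, and we prove both of their conjectures.
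\end{abstract}

\section{Introduction}

The Eulerian and Mahonian polynomials record the descents and the inversions of permutations. Foata and Zeilberger~\cite{FZ} placed them in a single family indexed by digraphs. Let $D$ be a digraph without loops and let $\pi$ be a linear order of its vertices. An arc $u\to v$ is a \textit{descent} of $\pi$ if $v$ comes before $u$, and $\des_D(\pi)$ is the number of descents. The \textit{Eulerian polynomial} of $D$ is
\[A_D(t)=\sum_{\pi}t^{\des_D(\pi)}.\]
Directed paths give the classical Eulerian polynomials, and transitive tournaments give the Mahonian polynomials.

Reversing an arc negates $A_D(-1)$, so $\nu(G):=|A_D(-1)|$ is the same for all orientations $D$ of a graph $G$. Kalai~\cite[Section 8.1]{Kalai} proposed the study of $\nu(G)$ in his work on the Condorcet paradox. If tournaments on $[n]$ are viewed as points of a cube of dimension $\binom n2$, then the characters of the cube are indexed by graphs on $[n]$. The Fourier coefficient at $G$ of the set of transitive tournaments is $\pm2^{-\binom n2}\nu(G)$.

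It is easy to see that $\nu(G)=0$ when $G$ has an odd number of edges, and Even-Zohar~\cite{EZ} found further basic properties. Celano, Sieger and Spiro~\cite{CSS} call an order of $V(G)$ an \textit{even sequence} if every prefix induces an even number of edges. They proved that $\nu(G)$ counts even sequences when $G$ is bipartite, complete multipartite, or a blowup of a cycle. These families contain a vanishing proportion of all graphs. To our knowledge, it was not even known whether $\nu(G)\neq0$ for a positive proportion of graphs.

\subsection{Main results}

\subsubsection{The Value of $\nu(G)$ for Almost All Graphs}

For a graph $G$ on $[n]$, we measure the excess of non-edges over edges by
\[W(G)=\frac1n\left(\binom n2-2|E(G)|\right).\]
Throughout, $\xi,\xi_0,\xi_1,\ldots$ are independent standard real Gaussians. Our main result is the following.

\begin{theorem}\label{thm:nu}
Let $G$ be uniformly random among the graphs on $[n]$ with an even number of edges. As $n\to\infty$,
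\[\left(\frac{\nu(G)}{\sqrt{2\cdot n!}\;e^{W(G)-1/2}},\ \sqrt2\,W(G)\right)\longrightarrow(|\xi_0|,\xi)\]
in distribution. In particular, $\nu(G)/\sqrt{2\cdot n!}$ converges in distribution to $|\xi_0|\,e^{\xi/\sqrt2-1/2}$.
\end{theorem}

Thus the $n!$ signs in $A_D(-1)$ show exactly square-root cancellation, with a variance governed by the number of edges.

\begin{cor}\label{cor:nu}
\begin{enumerate}
\item[(a)] If $\omega(n)\to\infty$, then almost every graph on $[n]$ with an even number of edges satisfies $\sqrt{n!}/\omega(n)\le\nu(G)\le\omega(n)\sqrt{n!}$.
\item[(b)] The average of $\nu(G)$ over all graphs on $[n]$ is $(1+o(1))\,e^{-1/4}\sqrt{n!/\pi}$.
\end{enumerate}
\end{cor}

By (a), for almost all graphs $\nu(G)$ vanishes if and only if the number of edges is odd. The average in (b) is the $\ell^1$ norm of the Fourier transform considered by Kalai, for which Parseval's identity gives the upper bound $\sqrt{n!}$.

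\subsubsection{The Scaling Limit at $-1$}

Theorem~\ref{thm:nu} is the value at one point of a limit theorem for the whole polynomial. For an orientation $D$ of a graph $G$ on $[n]$, define the entire functions
\[f_D(z)=e^{-2z|E(G)|/n}A_D\big(-e^{4z/n}\big),\qquad g_D(z)=\frac{f_D(z)}{\sqrt{2\cdot n!}\;e^{W(G)-1/2+z^2/2}}.\]

\begin{theorem}\label{thm:gaf}
Fix $\epsilon\in\{0,1\}$. Let $G$ be uniformly random among the graphs on $[n]$ with $|E(G)|\equiv\epsilon\pmod2$, and let $D$ be a uniformly random orientation of $G$. Then
\[\big(g_D(z),\ \sqrt2\,W(G)\big)\longrightarrow\Bigg(\sum_{j\equiv\epsilon\ (\mathrm{mod}\ 2)}\xi_j\frac{z^j}{\sqrt{j!}},\ \xi\Bigg)\]
in distribution, where entire functions carry the topology of locally uniform convergence.
\end{theorem}

By Hurwitz's theorem, this describes the roots of $A_D(t)$ within distance $O(1/n)$ of $-1$. Write $\mult(A_D(t),-1)$ for the multiplicity of the root $-1$, which can be as large as $n-1$ by \cite{CSS}.

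\begin{cor}\label{cor:roots}
For almost every digraph $D$ on $[n]$, $\mult(A_D(t),-1)$ is $0$ if the number of arcs is even and $1$ if it is odd. For each fixed $h$, almost every $A_D(t)$ has at least $h$ distinct real roots.
\end{cor}

\subsubsection{Rational Roots}

It was asked in \cite[Question 6.5]{CSS} whether some $A_D(t)$ has an integer root other than $0$ and $-1$. The answer is no, because all Eulerian polynomials share a $p$-adic zero-free disc for each prime $p$. Let $v_p$ be any extension of the $p$-adic valuation to the algebraic numbers, with $v_p(p)=1$.

\begin{theorem}\label{thm:padic}
For every digraph $D$ and prime $p$, each root $\alpha$ of $A_D(t)$ satisfies $v_p(\alpha-1)\le\frac1{p-1}$. Consequently, if a primitive polynomial $q\in\mathbb Z[t]$ of degree $d$ divides $A_D(t)$, then $q(1)$ divides $\prod_pp^{\lfloor d/(p-1)\rfloor}$. In particular, $A_D(t)$ has no rational root other than $0$ and $-1$.
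\end{theorem}

The bound $\frac1{p-1}$ is sharp, since the primitive $p$th roots of unity are roots of Mahonian polynomials.

\subsubsection{Exact Results}

Finally, we give short solutions to Conjecture 6.4, Conjecture 6.2 and Problem 6.3 of \cite{CSS}, in that order.

\begin{theorem}\label{thm:exact}
Let $D$ be an orientation of an $n$-vertex graph $G$.
\begin{enumerate}
\item[(a)] If $G$ is complete multipartite with $r$ parts of odd size, then $\mult(A_D(t),-1)=\lfloor r/2\rfloor$.
\item[(b)] If all degrees of $G$ are even, then $\nu(G)=n\,\nu(G-v)$ for every vertex $v$. Hence $\nu(G)=\sum_v\nu(G-v)$.
\item[(c)] Reversing the longest prefix that induces an odd number of edges, when there is one, is an involution on the orders of $V(G)$. Its fixed points are the even sequences, and on all other orders it changes the parity of $\des_D$.
\end{enumerate}
\end{theorem}

The one remaining problem of \cite{CSS} asks for a combinatorial interpretation of $\nu(G)$ for every graph. We do not address it.

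\subsection{Related Works}

The closest earlier papers are \cite{CSS,EZ,Kalai}. The proof of Theorem~\ref{thm:exact}(a) extends the argument given for tournaments in \cite{CSS}, and part (b) uses the rotation invariance that Even-Zohar~\cite{EZ} used for the writhe. Legendre's formula appears in \cite{CSS} as a way to bound $\mult(A_D(t),-1)$. In Theorem~\ref{thm:padic} we use it as in the proof that the $p$-adic exponential converges.

A log-normal factor caused by fluctuations in the number of edges is familiar from Janson's work~\cite{Janson} on Hamilton cycles and other spanning subgraphs of random graphs. Those counts involve no cancellation. A closer relative of $\nu(G)$ is the permanent of a random sign matrix, another sum of $n!$ dependent signs, which Tao and Vu~\cite{TV} showed is typically of size $n^{(1/2+o(1))n}$. The series in Theorem~\ref{thm:gaf} are the even and odd parts of the real analogue of the planar Gaussian analytic function~\cite{HKPV}.

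We use the method of moments. Our starting estimate, Lemma~\ref{lem:khin}, is a form of the Khintchine-type inequality for dissociated sets going back to Rudin~\cite{Rudin}. It bounds each moment up to a factor exponential in $n$, and most of our work goes into removing that factor. The constants that remain reflect the fact that two random orders share about two adjacent pairs, as in the Poisson law of Wolfowitz~\cite{Wolf}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} introduces profiles, which are the objects counted by the moments of $\nu(G)$, and proves crude bounds for them. Section~\ref{sec:structure} proves a structure theorem for profiles. In Section~\ref{sec:limit} we deduce Theorems~\ref{thm:nu} and~\ref{thm:gaf} and their corollaries. Section~\ref{sec:exact} is independent of these sections and proves Theorems~\ref{thm:padic} and~\ref{thm:exact}. Section~\ref{sec:conclusion} lists some open problems.

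\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

An \textit{order} is a linear order of a finite set, whose elements we call \textit{points}. A \textit{cut} of an order is a prefix, possibly empty or full. We also picture a cut as the gap at which the prefix ends. We write $\sd$ for symmetric difference.

In this section and the next we fix an integer $\ell\ge1$ and a real number $K\ge1$, put $k=2\ell$, and assume $n\ge2K$. The letter $C$ denotes constants that depend only on $\ell$ and $K$, and may change from line to line.

A \textit{profile} is a $k$-tuple $\tau=(\pi_1,\ldots,\pi_k)$ of orders of the same set. A pair of points $uv$ is \textit{odd} if $u$ precedes $v$ in an odd number of the $\pi_i$. This is symmetric in $u$ and $v$ because $k$ is even. Let $F(\tau)$ be the set of odd pairs. For a set $\mathcal S$ of profiles on $[m]$, where $m\le n$, define
\[\mu(\mathcal S)=\frac1{(m!)^\ell}\sum_{\tau\in\mathcal S}\left(\frac Kn\right)^{|F(\tau)|},\qquad\bar\mu(\mathcal S)=\frac1{(m!)^\ell}\sum_{\tau\in\mathcal S}2^{-|F(\tau)|}.\]
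We call $\mu(\mathcal S)$ the \textit{mass} of $\mathcal S$. Note that $\mu\le\bar\mu$.

An \textit{insertion} for $\tau$ is a tuple $P=(P_1,\ldots,P_k)$ in which $P_i$ is a cut of $\pi_i$. Insertions correspond to the ways of adding a new point $v$ to $\tau$. The new odd pairs are the pairs $uv$ with $u$ in
\[\partial P:=P_1\sd\cdots\sd P_k.\]
We call $P$ \textit{balanced} if $\partial P=\emptyset$, and we let $I(\tau)$ be the number of balanced insertions.

\subsection{Basic Properties}

\begin{lemma}\label{lem:khin}
Let $\tau$ be a profile, and for each $i$ let $\mathcal C_i$ be a nonempty set of consecutive cuts of $\pi_i$. Then
\[\sum_{P\in\mathcal C_1\times\cdots\times\mathcal C_k}2^{-|\partial P|}\le C\prod_{i=1}^k|\mathcal C_i|^{1/2}.\]
In particular, the right side bounds the number of balanced insertions in $\mathcal C_1\times\cdots\times\mathcal C_k$.
\end{lemma}
\begin{proof}
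Give the points independent signs $\zeta_u\in\{\pm1\}$ with mean $1/2$, and put $S_i=\sum_{Q\in\mathcal C_i}\prod_{u\in Q}\zeta_u$. The left side equals $\E[S_1\cdots S_k]$, which is at most $\prod_i\|S_i\|_k$ by H\"older's inequality.

If $|\mathcal C_i|=h+1$, then $|S_i|=|s_0+\cdots+s_h|$, where $s_j$ is the product of the first $j$ of $h$ independent signs. The variables $s_j-s_{j-1}/2$ for $1\le j\le h$ are martingale differences bounded by $3/2$. Their sum is within $3/2$ of $(s_0+\cdots+s_h)/2$. Azuma's inequality therefore gives $\|S_i\|_k\le C\sqrt{h+1}$.
\end{proof}

\begin{cor}\label{cor:crude}
\begin{enumerate}
\item[(a)] The set of all profiles on $[m]$ has $\bar\mu\le C^m$.
\item[(b)] If $\tau$ is a profile on $[m]$ with $1\le m<n$, then
\[\sum_P(K/n)^{|\partial P|}\le I(\tau)+Cm^{\ell-1}\qquad\text{and}\qquad I(\tau)\le Cm^\ell.\]
\end{enumerate}
\end{cor}
\begin{proof}
For (a), add the points one at a time and apply Lemma~\ref{lem:khin} at each step. For (b), apply the lemma together with the bound $(K/n)^j\le(2K/m)2^{-j}$ for $j\ge1$.
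\end{proof}

We next show that three orders of a profile rarely look alike. Consider a profile on $m\ge3$ points, and put $L=\lceil\log m\rceil$. Two distinct points are \textit{companions} if their positions differ by at most $L$ in at least three of the orders. The profile is \textit{crowded} if more than $m/\sqrt{\log m}$ points have a companion.

\begin{lemma}\label{lem:crowded}
The set of crowded profiles on $[m]$ has $\bar\mu\le C^m\exp(-m\sqrt{\log m}/6)$.
\end{lemma}
\begin{proof}
We may assume $k\ge4$. Given a crowded profile, take a spanning forest of the graph of companions, delete its isolated vertices, and properly $2$-color it. The larger color class $T$ has at least $m/(2\sqrt{\log m})$ points, and each of them has a companion outside $T$.

Fix one of the at most $2^m$ choices of $T$, and build the profile by adding the points outside $T$ first. By Lemma~\ref{lem:khin}, each of these steps multiplies the sum of $2^{-|F|}$ by at most $Cm^\ell$. To add a point of $T$, choose its companion and the three orders in at most $k^3m$ ways. In each of those orders the cut is then confined to at most $2L$ consecutive cuts. So the factor for this step is at most
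\[Cm\cdot L^{3/2}m^{(k-3)/2}\le Cm^{\ell-1/3}.\]
The total for $T$ is at most $C^mm^{\ell m}m^{-|T|/3}$, and the result follows from $m^m\le e^mm!$.
\end{proof}

\section{Profiles with Few Odd Pairs}\label{sec:structure}

A profile has no odd pairs if its orders are equal in pairs. In this section we show that almost all of the mass comes from small modifications of this example.

\begin{definition}
A profile $(\pi_1,\pi_1',\ldots,\pi_\ell,\pi_\ell')$ is \textit{simple with $r$ swaps} if there are $r$ disjoint pairs of points, each with a \textit{type} $J\subseteq[\ell]$ of size $1$ or $2$, such that the following holds for each $j$. Every pair whose type contains $j$ is adjacent in $\pi_j$, and $\pi_j'$ is obtained from $\pi_j$ by transposing these pairs.
\end{definition}

The odd pairs of a simple profile are the pairs whose type has size $1$.

A \textit{scheme} is a perfect matching $\M$ of $[k]$ together with a subset $\mathcal R\subseteq\M$. It is \textit{even} if $|\mathcal R|$ is even. List the edges of $\M$ in order of their smaller ends. To \textit{apply} the scheme to $(\pi_1,\pi_1',\ldots,\pi_\ell,\pi_\ell')$, put $\pi_j$ and $\pi_j'$ in the smaller and larger coordinates of the $j$th edge, and reverse $\pi_j'$ if this edge is in $\mathcal R$. Reversing one order replaces $F$ by its complement, so even schemes preserve $F$.

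\begin{theorem}\label{thm:structure}
For every $\gamma>0$ there is an $r_0$ with the following property for all large $n$. Outside a set of mass at most $\gamma$, every profile on $[n]$ is obtained by applying an even scheme to a simple profile with at most $r_0$ swaps.
\end{theorem}

We first prove a rough version, using the following notion. The \textit{inversion graph} $H(\pi,\pi')$ of two orders joins the pairs on which they disagree. Two points $u,v$ are \textit{aligned} for $\pi,\pi'$ if the same points lie between them in both orders. Equivalently, $u$ and $v$ have the same neighbors outside $\{u,v\}$ in $H(\pi,\pi')$. A profile on $m$ points is \textit{$\delta$-paired} if there is a perfect matching $\M$ of $[k]$ such that, for each $ij\in\M$, at most $\delta m^2$ pairs of points fail to be aligned for $\pi_i,\pi_j$.

\subsection{Counting Balanced Insertions}

The key step is that the constant in $I(\tau)\le Cm^\ell$ is at most $1$ for profiles that are not crowded, and is close to $1$ only for paired ones.

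\begin{lemma}\label{lem:key}
Let $\tau$ be a profile on $m$ points that is not crowded.
\begin{enumerate}
\item[(a)] We have $I(\tau)\le(1+o(1))m^\ell$ as $m\to\infty$, uniformly in $\tau$.
\item[(b)] For every $\delta>0$ there is a $c>0$ such that, if $m$ is large and $\tau$ is not $\delta$-paired, then $I(\tau)\le(1-c)m^\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $L=\lceil\log m\rceil$. For $i\ne j$, call a cut of $\pi_i$ and a cut of $\pi_j$ \textit{linked} if there are disjoint nonempty sets $Y,Y'$ with $|Y\cup Y'|\le L$ such that, in each of the two orders, $Y$ and $Y'$ are intervals that meet at the given cut.

\begin{claim}\label{cl:link}
For all but $o(m^\ell)$ balanced insertions $P$, there is a perfect matching $\M$ of $[k]$ such that $P_i$ and $P_j$ are linked for all $ij\in\M$.
\end{claim}
\begin{proof}
Let $U$ be the set of points whose position in at least one order is divisible by $L$, so that $|U|\le km/L$. Group the balanced insertions into \textit{cells} according to the tuple $(P_1\cap U,\ldots,P_k\cap U)$. This tuple is a balanced insertion for the restriction of $\tau$ to $U$. By Lemma~\ref{lem:khin}, there are at most $C(m/L)^\ell$ cells.

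Within a cell, each coordinate is confined to at most $L$ consecutive cuts. Discard $P$ if some $P_i$ is the smallest or largest $i$th coordinate that occurs in its cell. By Lemma~\ref{lem:khin} with one coordinate fixed, we discard at most $CL^{\ell-1/2}$ insertions from each cell, and so $O(m^\ell/\sqrt L)$ in all.

Consider a cell in which some insertion survives. Let $X_i$ be the set difference between the largest and smallest $i$th coordinates in the original cell. This is a nonempty interval of $\pi_i$ with fewer than $L$ points. For $P,Q$ in the cell we have
\begin{equation}\label{eq:cell}
P_i\sd Q_i\subseteq X_i,\qquad(P_1\sd Q_1)\sd\cdots\sd(P_k\sd Q_k)=\emptyset.
\end{equation}
Hence every point of $X_i$ lies in some $X_j$ with $j\ne i$.

Discard the whole cell if some $X_i$ meets two other sets $X_j$ and $X_h$. For $P$ in such a cell, each of the cuts $P_j,P_h$ is within distance $L$ of a point that is within distance $L$ of the cut $P_i$ in $\pi_i$. Over all such cells, this leaves $O(mL^4)$ possibilities for $(P_i,P_j,P_h)$. By Lemma~\ref{lem:khin} with three coordinates fixed, we discard $O(L^4m^{\ell-1/2})$ insertions.

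In each remaining cell, the sets $X_i$ are equal along the edges of a perfect matching $\M$ and are otherwise disjoint. By \eqref{eq:cell}, $P_i\sd Q_i=P_j\sd Q_j$ for all $ij\in\M$ and all $P,Q$ in the cell. Let $P$ be a surviving insertion and let $ij\in\M$. Choose $Q,Q'$ in the cell with the smallest and largest $i$th coordinates, and put $Y=P_i\sd Q_i$ and $Y'=P_i\sd Q_i'$. These sets are nonempty and partition $X_i$. In $\pi_j$ they are disjoint intervals that both touch the cut $P_j$, so they meet at it. Thus $P_i$ and $P_j$ are linked.
\end{proof}

\begin{claim}\label{cl:unique}
A cut of $\pi_i$ is linked to at most one cut of each other order. Only $o(m)$ cuts of $\pi_i$ are linked to cuts of two different orders.
\end{claim}
\begin{proof}
Let $u$ and $w$ be the points just before and just after a linked cut $P_i$. Suppose that $(Y,Y')$ and $(Z,Z')$ link $P_i$ to cu†s $P_j\subsetneq Q_j$ of $\pi_j$, where $u\in Y\cap Z$ and $w\in Y'\cap Z'$. By symmetry we may assume that $u$ precedes $w$ in $\pi_j$. Then $Y$ ends at $P_j$ and $Z$ ends at $Q_j$. The first point after $P_j$ lies in $Y'$. It also lies in $Z$, since it is between $u$ and the cut $Q_j$. This is impossible, because $Z\subseteq P_i$ and $Y'\cap P_i=\emptyset$.

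If $P_i$ is linked to cuts of two different orders, then $u$ and $w$ are companions. As $\tau$ is not crowded, this happens for $o(m)$ cuts.
\end{proof}

Let $mx_{ij}$ be the number of linked pairs consisting of a cut of $\pi_i$ and a cut of $\pi_j$, neither of which is linked to any other cut, and put $x_{ii}=0$. The matrix $x$ is symmetric and nonnegative, and its row sums are at most $1$. By the two claims, all but $o(m^\ell)$ balanced insertions are made of $\ell$ such pairs. Therefore
\[I(\tau)\le\big(\haf(x)+o(1)\big)m^\ell,\qquad\text{where }\haf(x)=\sum_{\M}\prod_{ij\in\M}x_{ij}.\]
Expanding along a row and using induction shows that $\haf(x)\le1$ for any such matrix. This proves (a). The same induction shows that equality holds only if $x$ is the adjacency matrix of a perfect matching. Indeed, equality forces some minor in the expansion to have hafnian $1$. That minor is then a perfect matching, which exhausts the row sums of its indices.

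Suppose that (b) fails for some $\delta$. Then there is a sequence of profiles with $m\to\infty$, neither crowded nor $\delta$-paired, for which $I(\tau)\ge(1-o(1))m^\ell$. Along a subsequence, $x$ converges to the adjacency matrix of a perfect matching $\M$. So $(1-o(1))m^\ell$ balanced insertions are linked along $\M$.

Fix $ij\in\M$. There are at most $m^{\ell-1}$ choices for the other $\ell-1$ linked pairs, so one of these choices has $(1-o(1))m$ balanced completions $(P_i,P_j)$. All of these completions have the same value $O=P_i\sd P_j$. Hence, for all but $o(m)$ cuts $Q$ of $\pi_i$, the set $Q\sd O$ is a cut of $\pi_j$.

Call a point \textit{good} if both cuts next to it in $\pi_i$ have this property. The two corresponding cuts of $\pi_j$ differ only in that point, so they are next to it as well. Let $u,v$ be good, and let $Q,Q'$ be the cuts of $\pi_i$ such that $Q\sd Q'$ is the set of points strictly between $u$ and $v$. Then $Q\sd O$ and $Q'\sd O$ are cuts of $\pi_j$ next to $u$ and $v$. Their symmetric difference is $Q\sd Q'$, which contains neither $u$ nor $v$. So $u$ and $v$ are aligned. All but $o(m)$ points are good, so $\tau$ is $\delta$-paired for large $m$, a contradiction.
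\end{proof}

\subsection{Most Profiles Are Paired}

\begin{prop}\label{prop:paired}
For every $\delta>0$, the profiles on $[n]$ that are not $\delta$-paired have mass $o(1)$.
\end{prop}
\begin{proof}
Let $w_m$ be the mass of all profiles on $[m]$. By Corollary~\ref{cor:crude}(b) and Lemmas~\ref{lem:crowded} and~\ref{lem:key}(a),
\[w_{m+1}\le(1+o(1))w_m+e^{-m}\]
as $m\to\infty$, uniformly in $n>m$. Since also $w_m\le C^m$, we get $w_m\le e^{o(n)}$ for all $m\le n$.

Put $\beta=1/(12k^2)$ and $m_0=\lceil(1-\beta)n\rceil$. For $m_0\le m\le n$, let $\mathcal S_m$ be the set of profiles on $[m]$ none of whose restrictions to $[m_0],\ldots,[m]$ is $(\delta/2)$-paired. Using Lemma~\ref{lem:key}(b) in place of (a), we find a $c>0$ such that
\[\mu(\mathcal S_{m+1})\le(1-c)\mu(\mathcal S_m)+e^{-m}\]
for large $n$. As $\mu(\mathcal S_{m_0})\le e^{o(n)}$, the mass of $\mathcal S_n$ is exponentially small.

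Mass is invariant under relabeling the points. It therefore suffices to show that, if $\tau$ is not $\delta$-paired, then a uniformly random relabeling of $\tau$ lies in $\mathcal S_n$ with probability at least $1/2$.

Call $ij$ \textit{bad} if more than $\delta n^2$ pairs of points fail to be aligned for $\pi_i,\pi_j$. Every perfect matching of $[k]$ contains a bad edge. For each non-aligned pair, fix a third point that lies between the two in exactly one of $\pi_i,\pi_j$. The probability that one of these three points gets a label outside $[m_0]$ is at most $3\beta$. By Markov's inequality, for a given bad $ij$, more than half of the non-aligned pairs are lost in this way with probability at most $6\beta$. With probability at least $1-6\beta\binom k2\ge1/2$, this happens for no bad $ij$. In that case every bad $ij$ has more than $\delta n^2/2$ non-aligned pairs in each of the restrictions, as required.
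\end{proof}

\subsection{From Paired to Simple}

Let $0<\delta\le1/(8\ell)$. For a profile $\tau=(\pi_1,\pi_1',\ldots,\pi_\ell,\pi_\ell')$ on $[n]$, write $H_j=H(\pi_j,\pi_j')$. We call $\tau$ \textit{normal} if, for each $j$, at least $(1-2\delta)n$ points have the same neighborhood in $H_j$. Let $O_j$ be this neighborhood, and let $N_j$ be the set of all points whose neighborhood is $O_j$. Note that $N_j$ is independent in $H_j$. Put
\[B=[n]\setminus(N_1\cap\cdots\cap N_\ell),\qquad b=|B|\le2\ell\delta n\le n/2.\]

\begin{lemma}\label{lem:normal}
Every $\delta$-paired profile on $[n]$ is obtained by applying a scheme to a normal profile.
\end{lemma}
\begin{proof}
Let $\pi,\pi'$ be two matched orders. Some point $u$ is aligned with all but at most $2\delta n$ of the other points. In $H(\pi,\pi')$, the points aligned with $u$ are either all adjacent to $u$ or all nonadjacent to $u$. Indeed, if $v$ were adjacent and $w$ nonadjacent, then $vw$ would be both a non-edge and an edge. Reversing $\pi'$ complements the inversion graph, so we may assume that these points are nonadjacent to $u$. They then have the same neighborhood as $u$.
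\end{proof}

We now describe a normal profile. The points of $N_j$ are pairwise aligned and appear in the same order in $\pi_j$ and $\pi_j'$. So the shortest interval containing $N_j$ is the same set $M_j$ in both orders. Put $T_j=[n]\setminus M_j$. Then $O_j$ is the set of points of $T_j$ that lie on different sides of $M_j$ in the two orders, and every point of $M_j$ has exactly the points of $O_j$ as its neighbors in $T_j$.

It follows that $N_j$ is the set of isolated vertices of $H_j[M_j]$. Call the other components of $H_j[M_j]$ the \textit{$j$-blocks}. They are intervals in both orders, because a point lying between two inverted points is inverted with one of them. The sets $T_j$ and all blocks are contained in $B$. Define
\[d_j=|T_j|+\sum_{j\text{-blocks }Y}(|Y|-1),\qquad d=d_1+\cdots+d_\ell.\]

The \textit{core} of $\tau$ is its restriction $\rho$ to $B$, marked with the number of points before and after $M_j$ in $\pi_j$ and in $\pi_j'$ for each $j$. There are at most $(b+1)^{4\ell}\le C^b$ ways to mark a profile on $B$. The core determines the sets $T_j$ and $O_j$, the blocks, and the graphs $H_j$.

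\begin{lemma}\label{lem:core}
At most $(n!/b!)^\ell(b/n)^d$ normal profiles have a given core.
\end{lemma}
\begin{proof}
Since $H_j$ is known, $\pi_j$ determines $\pi_j'$. The $n-b$ points outside $B$ must lie in $M_j$ and cannot split a $j$-block. So only $b+1-d_j$ of the $b+1$ gaps of $\pi_j|_B$ are available to them. The number of choices for $\pi_j$ is therefore at most
\[\frac{(n-d_j)!}{(b-d_j)!}\le\frac{n!}{b!}\left(\frac bn\right)^{d_j}.\qedhere\]
\end{proof}

Call $\tau$ \textit{closed} if $O_1\sd\cdots\sd O_\ell=\emptyset$. This condition depends only on the core. We have $F(\tau)=E(H_1)\sd\cdots\sd E(H_\ell)$, so $F(\tau)=F(\rho)$ when $\tau$ is closed.

For a closed profile, give each point of $B$ the following \textit{charges}:
\begin{itemize}
\item $1$ for each $j$ such that $T_j$ contains it;
\item $1-1/|Y|$ for each $j$ such that a $j$-block $Y$ contains it;
\item $1/2$ for each odd pair that contains it.
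\end{itemize}
The total charge is $d+|F(\rho)|$. Call a point \textit{light} if its charges add up to exactly $1$.

\begin{lemma}\label{lem:charge}
In a closed normal profile, each point $v\in B$ either is light or has total charge at least $7/6$. If $v$ is light, then its only charges come from one pair $uv$. This pair is either a $j$-block for two values of $j$, or a $j$-block for one value of $j$ and an odd pair.
\end{lemma}
\begin{proof}
Obtain $H_j^*$ from $H_j$ by toggling every pair with exactly one end in $O_j$. Each edge of $H_j^*$ lies inside $T_j$ or inside a $j$-block. Since $\tau$ is closed, $F(\tau)=E(H_1^*)\sd\cdots\sd E(H_\ell^*)$.

Choose $j$ with $v\notin N_j$. Then $v$ receives a charge from $T_j$ or from a $j$-block. If $v\in O_j$, then $v\in O_h\subseteq T_h$ for some $h\neq j$. Otherwise the neighborhood of $v$ in $H_j^*$ is the symmetric difference of $O_j$ and its neighborhood in $H_j$, which is nonempty. So $v$ lies in an edge $uv$ of $H_j^*$, and this edge is an odd pair or an edge of some $H_h^*$ with $h\ne j$.

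In all cases $v$ receives at least two charges. Each charge is either $1/2$ or at least $2/3$. So the total is at least $7/6$, unless there are exactly two charges and both equal $1/2$. In that case $\{u,v\}$ is a $j$-block, and it is also an odd pair or an $h$-block.
\end{proof}

\begin{prop}\label{prop:normal}
There are constants $\delta$ and $b_0$, depending only on $\ell$ and $K$, such that the following hold.
\begin{enumerate}
\item[(a)] The normal profiles that are not closed have mass $o(1)$.
\item[(b)] For each $b\ge b_0$, the closed normal profiles with $|B|=b$ have mass at most $2^{-b}$.
\item[(c)] For each fixed $b$, the closed normal profiles with $|B|=b$ that are not simple have mass $O(1/n)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\tau$ is not closed, then a point of $O_1\sd\cdots\sd O_\ell$ forms an odd pair with every point outside $B$. Thus $|F(\tau)|\ge|F(\rho)|+n/2$. By Lemma~\ref{lem:core} and Corollary~\ref{cor:crude}(a), these profiles have mass at most $(K/n)^{n/2}\sum_b\binom nbC^b=o(1)$. This proves (a).

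Let $b\ge1$. By Lemma~\ref{lem:core} and $\binom nb\le(en/b)^b$, the closed normal profiles with $|B|=b$ have mass at most
\begin{equation}\label{eq:mass}
\frac{e^b}{(b!)^\ell}\sum_\rho2^{-|F(\rho)|}\left(\frac{2K}b\right)^{|F(\rho)|}\left(\frac bn\right)^{d+|F(\rho)|-b},
\end{equation}
where $\rho$ runs over their cores, relabeled to have point set $[b]$. The last exponent is the total charge minus $b$, which is nonnegative by Lemma~\ref{lem:charge}.

For (b), let $b$ be large, and in particular at least $2K$. By Lemma~\ref{lem:charge}, each core satisfies one of the following.
\begin{itemize}
\item At least $b/3$ points are not light. Then the last factor in \eqref{eq:mass} is at most $(2\ell\delta)^{b/18}$.
\item At least $b/3$ points lie in odd pairs. Then the middle factor is at most $(2K/b)^{b/6}$.
\item At least $b/3$ points lie in pairs that are adjacent in four orders. Then $\rho$ is crowded.
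\end{itemize}
By Corollary~\ref{cor:crude}(a) and Lemma~\ref{lem:crowded}, \eqref{eq:mass} is at most
\[C^b\left((2\ell\delta)^{b/18}+(2K/b)^{b/6}+\exp\big(-b\sqrt{\log b}/6\big)\right),\]
where $C$ does not depend on $\delta$. This is at most $2^{-b}$ if $\delta$ is small enough and $b$ is large enough.

For (c), fix $b$. If $b=0$, then $\pi_j'=\pi_j$ for all $j$ and the profile is simple. Otherwise, the cores with total charge greater than $b$ contribute $O(1/n)$ to \eqref{eq:mass}. In the remaining cores all points are light. By Lemma~\ref{lem:charge}, the sets $T_j$ are then empty, and $B$ is a disjoint union of pairs, each of which is a $j$-block for one or two values of $j$. There are no other blocks, so the profile is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\delta$ and $b_0$ from Proposition~\ref{prop:normal}. By Proposition~\ref{prop:paired} and Lemma~\ref{lem:normal}, all profiles outside a set of mass $o(1)$ arise by applying a scheme to a normal profile. If the scheme is not even, then every pair of points outside $B$ becomes odd. Such profiles have mass at most $(n!)^\ell2^{-\binom{\lfloor n/2\rfloor}2}=o(1)$.

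Even schemes preserve mass, and their number depends only on $\ell$. For $r_0\ge b_0$, Proposition~\ref{prop:normal} shows that the normal profiles that are not simple with at most $r_0$ swaps have mass at most $2^{-r_0}+o(1)$. Choosing $r_0$ large completes the proof.
\end{proof}

\section{The Limit Law at $-1$}\label{sec:limit}

\subsection{Moments}

\begin{prop}\label{prop:moments}
Let $G$ be uniformly random among all graphs on $[n]$, and let $D$ be a uniformly random orientation of $G$. Fix $k\ge1$, $a\in\mathbb R$ and $z_1,\ldots,z_k\in\mathbb C$, and put
\[\Phi_n=(n!)^{-k/2}\,\E\left[e^{aW(G)}f_D(z_1)\cdots f_D(z_k)\right].\]
If $k$ is odd, then $\Phi_n\to0$. If $k=2\ell$, then $\Phi_n$ converges to
\[2^{\ell-1}\exp\left(\Big(\ell+\frac a2\Big)^2-\ell+\frac12\sum_iz_i^2\right)\sum_{\M}\left(\prod_{ij\in\M}\cosh(z_iz_j)+\prod_{ij\in\M}\sinh(z_iz_j)\right),\]
where $\M$ runs over the perfect matchings of $[k]$. For $k=2$, $\Phi_n$ is bounded uniformly for large $n$ and for $z_1,z_2$ in any compact set.
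\end{prop}
\begin{proof}
By definition,
\[f_D(z)=\sum_\pi(-1)^{\des_D(\pi)}\exp\left(\frac{4z}n\Big(\des_D(\pi)-\frac{|E(G)|}2\Big)\right).\]
Expanding the product gives $\Phi_n=(n!)^{-k/2}\sum_\tau w(\tau)$, where $\tau=(\pi_1,\ldots,\pi_k)$ runs over $k$-tuples of orders of $[n]$. The expectation $w(\tau)$ is a product of independent contributions, one from each pair of points.

For $u<v$, let $s_i(uv)=1$ if $v$ precedes $u$ in $\pi_i$, and let $s_i(uv)=-1$ otherwise. Put $y_{uv}=\frac2n\sum_iz_is_i(uv)$. The pair $uv$ is a non-edge with probability $1/2$, and it carries each of the two arcs with probability $1/4$. If $k$ is odd, its contribution is $\frac12(e^{a/n}\pm e^{-a/n}\sinh y_{uv})$. This has modulus less than $2/3$ for large $n$, so $|\Phi_n|\le(n!)^k(2/3)^{\binom n2}\to0$.

Now let $k=2\ell$. The contribution of $uv$ is
\begin{align*}
\tfrac12\big(e^{a/n}+e^{-a/n}\cosh y_{uv}\big)&=1+\frac{a^2}{2n^2}+\frac{y_{uv}^2}4+O(n^{-3})&&\text{if }uv\notin F(\tau),\\
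\tfrac12\big(e^{a/n}-e^{-a/n}\cosh y_{uv}\big)&=\frac an+O(n^{-2})&&\text{if }uv\in F(\tau).
\end{align*}
With $K=|a|+1$, it follows that
\begin{equation}\label{eq:dom}
w(\tau)=O\big((K/n)^{|F(\tau)|}\big),
\end{equation}
uniformly in $\tau$ and for $z_i$ in a compact set. When $k=2$, the total mass is the Mahonian polynomial evaluated at $K/n$, which is at most $(1-K/n)^{-n}$. This gives the uniform bound. For profiles with a bounded number of odd pairs, we have more precisely
\begin{equation}\label{eq:weight}
w(\tau)=\left(\frac{a+o(1)}n\right)^{|F(\tau)|}\exp\left(\frac{a^2}4+\frac12\sum_{i,j}z_iz_j\kappa_{ij}+o(1)\right),
\end{equation}
where $\kappa_{ij}$ is the average of $s_i(uv)s_j(uv)$ over all pairs $uv$.

Fix an even scheme $(\M,\mathcal R)$ and an integer $r\ge0$. We sum $w$ over the profiles obtained by applying this scheme to a simple profile with $r$ swaps. There are $(1+o(1))(n^2/2)^r/r!$ choices for the $r$ disjoint pairs. Given the pairs and their types $J_1,\ldots,J_r$, the number of choices for the $\ell$ unprimed orders with the required adjacencies is
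\[(1+o(1))(n!)^\ell(2/n)^{|J_1|+\cdots+|J_r|}.\]
For a uniformly random such choice, the restrictions of these $\ell$ orders to the other $n-2r$ points are independent and uniform. For two independent uniform orders, $\kappa$ has mean $0$ and variance $O(1/n)$. So for $i\ne j$, the quantity $\kappa_{ij}$ tends in probability to $1$ if $ij\in\M\setminus\mathcal R$, to $-1$ if $ij\in\mathcal R$, and to $0$ otherwise.

Summed over its possible types, each swapped pair contributes a factor
\[\frac{n^2}2\left(\binom\ell2\frac4{n^2}+\ell\cdot\frac2n\cdot\frac an\right)=\ell(\ell-1)+\ell a.\]
By \eqref{eq:dom} and \eqref{eq:weight}, our sum divided by $(n!)^\ell$ converges to
\begin{equation}\label{eq:term}
\frac{(\ell(\ell-1)+\ell a)^r}{r!}\exp\left(\frac{a^2}4+\frac12\sum_iz_i^2\right)\prod_{ij\in\M\setminus\mathcal R}e^{z_iz_j}\prod_{ij\in\mathcal R}e^{-z_iz_j}.
\end{equation}

Next we check that, for fixed $r_0$, profiles with at most $r_0$ swaps are rarely counted twice. For large $n$, the matching $\M$ and the resulting profile determine $\mathcal R$ and the simple profile. Suppose that a profile arises from two different matchings. Then, in either description, two of the $\ell$ unprimed orders are equal or opposite after deleting at most $6r_0$ points. There are only $n^{O(1)}(n!)^{\ell-1}$ such profiles, so they have mass $o(1)$.

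By Theorem~\ref{thm:structure} and \eqref{eq:dom}, we may therefore let $n\to\infty$ and then $r_0\to\infty$. This shows that $\Phi_n$ converges to the sum of \eqref{eq:term} over all $r$ and all even schemes. The sum over $r$ gives $e^{\ell(\ell-1)+\ell a}$. For each $\M$, the sum of the last two products over all $\mathcal R$ of even size is $2^{\ell-1}\big(\prod\cosh(z_iz_j)+\prod\sinh(z_iz_j)\big)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:nu} and~\ref{thm:gaf}}

\begin{proof}[Proof of Theorem~\ref{thm:gaf}]
Let $\E_\epsilon$ denote expectation conditional on $|E(G)|\equiv\epsilon\pmod2$, an event of probability $1/2$. Put $c_0=\cosh$ and $c_1=\sinh$. Reversing all orders shows that $f_D(-z)=(-1)^{|E(G)|}f_D(z)$. Conditioning on the parity thus amounts to replacing $f_D(z_1)$ by $f_D(z_1)+(-1)^\epsilon f_D(-z_1)$ in Proposition~\ref{prop:moments}. In the limit, this doubles the terms involving $c_\epsilon$ and removes the others.

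Taking $a=s-k$ in that proposition, we obtain for every $s\in\mathbb R$ and $k\geq1$
\begin{equation}\label{eq:wick}
\E_\epsilon\left[e^{sW(G)}g_D(z_1)\cdots g_D(z_k)\right]\longrightarrow e^{s^2/4}\sum_{\M}\prod_{ij\in\M}c_\epsilon(z_iz_j),
\end{equation}
where the sum is empty for odd $k$. This also holds for $k=0$, since
\[\E_\epsilon\big[e^{sW(G)}\big]=\cosh(s/n)^{\binom n2}\pm\sinh(s/n)^{\binom n2}\longrightarrow e^{s^2/4}.\]
The series in the theorem has covariance $c_\epsilon(zz')$. By Wick's formula, the right side of \eqref{eq:wick} is the corresponding expectation for the claimed limit.

The uniform bound in Proposition~\ref{prop:moments} shows that $\E_\epsilon|g_D(z)|^2=\E_\epsilon[g_D(z)g_D(\bar z)]$ is bounded on compact sets for large $n$. The mean value inequality and Montel's theorem then show that the laws of $g_D$ are tight. So are the laws of $W(G)$.

Consider any subsequential limit $(g,W)$, and let the $z_i$ be real. By \eqref{eq:wick}, the variable inside the expectation has bounded second moment, so it is uniformly integrable. Hence $(g,W)$ satisfies \eqref{eq:wick} with equality. Differentiating in $s$ shows that $W$ and the values of $g$ at real points have the mixed moments of the claimed limit. A Gaussian vector is determined by its moments, and an entire function is determined by its values on the real line. So every subsequential limit has the claimed law.
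\end{proof}

Theorem~\ref{thm:nu} follows by taking $\epsilon=0$ and $z=0$, since $|f_D(0)|=\nu(G)$.

\begin{proof}[Proof of Corollary~\ref{cor:nu}]
Part (a) holds because the limit law in Theorem~\ref{thm:nu} has no atom at $0$. For (b), Proposition~\ref{prop:moments} shows that $\nu(G)/\sqrt{n!}$ has bounded second moment, so its mean converges. Half of all graphs have an odd number of edges and contribute $0$. The limit is
\[\frac12\cdot\sqrt2\cdot\E|\xi_0|\cdot\E\,e^{\xi/\sqrt2-1/2}=\frac{e^{-1/4}}{\sqrt\pi}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
Deleting two opposite arcs divides $A_D(t)$ by $t$ and preserves the parity of the number of arcs. Deleting all such pairs from a uniformly random digraph leaves a uniformly random orientation of a uniformly random graph, so Theorem~\ref{thm:gaf} applies.

If $\epsilon=0$, then $g_D(0)$ converges in law to $\xi_0$. If $\epsilon=1$, then $g_D(0)=0$ and $g_D'(0)$ converges in law to $\xi_1$. This gives the multiplicity.

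For positive $z,z'$, the correlation $c_\epsilon(zz')/\sqrt{c_\epsilon(z^2)c_\epsilon(z'^2)}$ of the limit tends to $0$ as $z,z'$ and $|z-z'|$ tend to infinity. Thus, for any $\gamma>0$, we can fix finitely many positive points along which the limit changes sign at least $h$ times with probability greater than $1-\gamma$. The same is then true of $g_D$ for large $n$, and each sign change gives a different real root of $A_D(t)$.
\end{proof}

\section{Roots and Exact Identities}\label{sec:exact}

\subsection{Proof of Theorem~\ref{thm:padic}}

Let $D$ have $n$ vertices. For a set $S$ of arcs, let $\Pr(S)$ be the probability that all arcs of $S$ are descents of a uniformly random order. Writing $t=1+(t-1)$ once for each descent gives
\begin{equation}\label{eq:expand}
\frac{A_D(t)}{n!}=\sum_{S\subseteq E(D)}\Pr(S)\,(t-1)^{|S|}.
\end{equation}
The relative orders of disjoint vertex sets are independent, so $\Pr(S)$ factors over the weak components of $S$. A component with $h$ vertices contributes an integer divided by $h!$, and it has at least $h-1$ arcs. Legendre's formula gives $v_p(h!)\le(h-1)/(p-1)$. Therefore
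\[v_p(\Pr(S))\ge-\frac{|S|}{p-1}.\]
If $v_p(\alpha-1)>\frac1{p-1}$, then at $t=\alpha$ every term of \eqref{eq:expand} with $S\ne\emptyset$ has positive valuation. The remaining term is $1$, so $A_D(\alpha)\ne0$.

Now let $q$ be a primitive factor of $A_D(t)$ with leading coefficient $c$ and roots $\alpha_1,\ldots,\alpha_d$. The polynomial $q(1+y)$ is also primitive, so Gauss's lemma gives $v_p(c)+\sum_i\min\{0,v_p(\alpha_i-1)\}=0$. Hence
\[v_p(q(1))=\sum_i\max\{0,v_p(\alpha_i-1)\}\le\frac d{p-1},\]
which is the stated divisibility.

Finally, $A_D(t)$ has no positive root. So a rational root is $-a/b$ for coprime integers $a\ge0$ and $b\ge1$. Taking $q=bt+a$ shows that $a+b$ divides $2$, and the root is $0$ or $-1$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

For (a), put $s=\lfloor r/2\rfloor$, and note that $r\equiv n\pmod2$. Split each order into consecutive groups of two vertices, with one final singleton if $n$ is odd. Call a group of two \textit{mixed} if its vertices lie in different parts. Fix the sequence of groups and sum over the orders within them. If there are $h$ mixed groups, the result is
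\[t^{j}\,2^{\lfloor n/2\rfloor-h}(1+t)^h,\]
where $j$ is the number of arcs from a later group to an earlier one.

Each odd part must meet a mixed group or the singleton, so $h\ge s$. Equality holds exactly when the mixed groups and the singleton together contain one vertex from each odd part and no other vertices. In that case any two groups are joined by an even number of edges. This is clear if one of them is a pair inside a single part, and otherwise the number is $4$ or $2$. Hence $(-1)^j$ does not depend on how the groups are arranged.

It follows that $(1+t)^s$ divides $A_D(t)$, and that the value of the quotient at $-1$ is $2^{\lfloor n/2\rfloor-s}\lfloor n/2\rfloor!$ times a sum of signs. There is one sign for each partition into groups with $h=s$. If the parts have sizes $n_i$, then the number of these partitions is
\[\prod_{n_i\text{ even}}(n_i-1)!!\ \prod_{n_i\text{ odd}}n_i!!\]
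times the number of maximum matchings of $K_r$. All of these factors are odd, so the sum of signs is nonzero.

For (b), moving the last vertex $u$ of an order to the front changes the status of exactly $\deg(u)$ arcs. So $(-1)^{\des_D}$ is constant on each class of $n$ cyclic rotations. Exactly one order in each class ends with $v$. These orders correspond to the orders of $D-v$, and they all have the same number of descents at $v$. Thus $A_D(-1)=\pm n\,A_{D-v}(-1)$.

For (c), reversing a prefix changes neither its vertex set nor the vertex set of any longer prefix. The same prefix is therefore chosen again, and the map is an involution. The reversal changes the status of exactly the arcs inside the prefix, and there is an odd number of these. The orders with no such prefix are by definition the even sequences.\qed

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

\textbf{The Value of $\nu(G)$}. Theorem~\ref{thm:nu} gives no rate for the probability that $\nu(G)=0$. If two adjacent vertices have the same other neighbors, then exchanging them is a sign-reversing involution, so $\nu(G)=0$. This happens with probability $2^{-n+o(n)}$.

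\begin{question}
Is the proportion of graphs with $\nu(G)=0$, among the graphs on $[n]$ with an even number of edges, equal to $2^{-n+o(n)}$?
\end{question}

For a random graph of fixed edge density $p\neq1/2$, the $k$th moment of $\nu(G)$ for even $k$ is $\sum_\tau(1-2p)^{|F(\tau)|}$. Profiles with linearly many odd pairs then matter, and Theorem~\ref{thm:structure} does not apply.

\begin{question}
Does Theorem~\ref{thm:nu} have an analogue for every fixed density $p\in(0,1)$?
\end{question}

\textbf{The Set of Roots}. The positive real axis and the discs in Theorem~\ref{thm:padic} are the images of the real and $p$-adic exponential maps. We do not know whether these are the only obstructions.

\begin{question}
Let $\alpha$ be an algebraic number with no positive real conjugate, and suppose that $v_p(\alpha-1)\le\frac1{p-1}$ for every prime $p$ and every choice of $v_p$. Must $\alpha$ be a root of $A_D(t)$ for some digraph $D$?
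\end{question}

\end{document}
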